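# Continuum Field Model of Street Canyon: Global Well-Posedness and Optimal Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duras's street canyon model couples signal-controlled traffic to a three-dimensional, viscous, compressible, heat-conducting mixture. It poses six optimal control problems but comes without a solvability theory. Here the coupled system, with standard constitutive laws and slip walls, is shown to have a unique solution for all times. This holds for every positive along-canyon wind speed and every signal plan, provided the emissions and the initial disturbance lie below a threshold independent of the plan and the time horizon. The sources and the density need only be bounded, so traffic shocks are admitted without smoothing. All six problems are shown to have optimal controls. The two concentration problems are reduced to one-dimensional weighted emission problems, with an error bound that grows only linearly with the horizon.

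## 1. Description of the model.

This article solves the existence and uniqueness problem for the street canyon model of Duras [1], in the form specified in Sections 2–7. Vehicles follow the Greenshields law between two traffic lights. They release mass and heat into the air, whose density, velocity, temperature and composition are all unknown. The six control problems were formulated in [1] and treated numerically in [2]. We prove that the state exists and is unique (Theorem 1), that the six minima are attained (Theorem 2), and that the gas dynamics can be eliminated from the optimization with a controlled error (Theorem 3).

Later work on traffic pollution describes the pollutant by a parabolic equation and does not solve for the motion of the air. See [3] for optimal control, [4] for well-posedness with traffic lights, and [5] for speed limits and routing.

The theory of compressible flow does not cover the coupled model either. Red lights create shocks, so the mass source is discontinuous, and it acts in a domain with inflow and outflow.

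- The strong solutions with open boundaries in [6, 7, 8] have differentiable density. The weak solutions of [9] need a different equation of state and are not known to be unique.
- Heat-conducting flows with discontinuous density were constructed in the whole space by Hoff [10]. Recent uniqueness theorems are [11], which is local in time in the whole space, and [12], for striated density.
- For merely bounded density, uniqueness was proved in [13, 14] for isothermal flow without open boundaries.

To our knowledge, Theorem 1 is the first result giving global existence and uniqueness for an open heat-conducting flow with merely bounded density and mass source.

We borrow the splitting of the velocity from [15] and its use with maximal regularity from [16]. The $H^{-1}$ comparison of densities comes from [13, 14], the closing argument for uniqueness from [17], and the adjoint representation of concentrations from [3].

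The open ends require two further observations. The effective viscous flux may be unbounded at the ends, but its singularity is integrable along air trajectories. Also, the $H^{-1}$ estimate controls a trace at the outlet, and this is the trace needed to compare two pressures.

The global result is perturbative. Its threshold depends on the wind speed and the transport coefficients, and nothing is claimed about turbulent flow or no-slip walls.

## 2. Assumptions.

**G1.** The canyon is $\Omega=(0,a)\times(0,b)\times(0,c)$. Its ends $\Gamma_{\rm I},\Gamma_{\rm II}$ lie at $x=0,a$. Its roof $\Gamma_{\rm III}$ lies at $z=c$. The solid faces $\Gamma_{\rm IV},\Gamma_{\rm V},\Gamma_{\rm VI}$ lie at $y=0$, $y=b$, $z=0$. We put $\Sigma_t=\Omega\times(0,t)$, $\Sigma=\Sigma_{T_S}$ for the horizon $T_S$, and $d(x)=\min(x,a-x)$.

**G2.** Signals stand at both ends. The index $j$ runs over finitely many combinations of direction, lane and vehicle type.

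**P1.** The mixture has $N$ constituents. The first $N_E-1$ are pollutants, and number $N_E<N$ is oxygen.

**P2.** The internal energy is $c_vT$ and the heat flux is $-\kappa\nabla T$. The viscous stress is $\mathbb S(\nabla v)$, where
$$\mathbb S(B)=\eta(B+B^{\mathsf T})+(\xi-\tfrac23\eta)(\operatorname{tr}B)I .$$
Here $c_v,\kappa,\eta>0$ and $\xi\ge0$ are constants. These standard laws replace the constitutive expressions in E4 of [1]. In particular, heat carried by diffusion is omitted. We write
$$L=\eta\Delta+(\xi+\tfrac13\eta)\nabla\operatorname{div},\qquad \nu=\xi+\tfrac43\eta .$$

**P3.** The diffusion matrix $A=(D_{im}-D_{iN})_{i,m<N}$ is constant and diagonalizable with positive eigenvalues. The vector $k_T\in\mathbb R^{N-1}$ of thermodiffusion ratios is constant.

**P4.** The ambient air has velocity $Ue_x$ with any $U>0$, constant temperature $\bar T>0$, and constant concentrations $\bar c_i>0$. With gravity $\mathbf g=-ge_z$ and specific gas constant $R$, its density and pressure are
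$$\bar\rho=\rho_*e^{-z/H},\qquad \bar p=R\bar T\bar\rho,\qquad H=R\bar T/g .$$

Units are fixed. The letter $K$ denotes constants that depend only on the data of this section, never on $T_S$ or the control. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. The space $W^{2,1}_q$ consists of functions with two space derivatives and one time derivative in $L^q$.

## 3. Variables.

**A1.** The unknowns are $\rho$, $v$, $T$, the concentrations $\mathbf c=(c_i)_{i<N}$, and the vehicle densities $k_j(x,t)$. The last concentration is $c_N=1-\sum_{i<N}c_i$.

**A2.** The deviations from the ambient state are
$$r=\ln(\rho/\bar\rho),\qquad V=v-Ue_x,\qquad \theta=T-\bar T,\qquad \gamma=\mathbf c-\bar{\mathbf c},$$
$$P=p-\bar p=\mathcal P(r,\theta):=R\bar\rho\,(\bar T+\theta)(e^r-1)+R\bar\rho\,\theta. \tag{3.1}$$

**A3.** Let $\mathcal WP$ solve $L\mathcal WP=\nabla P$ with the conditions B1 below. We put
$$Z=V-\mathcal WP,\qquad \mathcal N(t)=\max\{\|r(t)\|_\infty,\ \|Z(t)\|_{C^1},\ \|\theta(t)\|_{C^1}\}.$$

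**A4.** The control $\mathbf u=(g_1,C_1,g_2,C_2,F)$ lists the green times, cycle times and offset. It ranges over a nonempty compact set $U^{\rm adm}$ on which $C_1,C_2>0$, for example the closure of the admissible set of [1].

## 4. Boundary conditions.

**B0.** $\theta=0$ on $\Gamma_{\rm I},\Gamma_{\rm II},\Gamma_{\rm III}$, and $\partial_n\theta=0$ on the solid faces.

**B1.** $V=0$ on the ends. On the other four faces $V\cdot n=0$ and $\partial_nV_{\rm tan}=0$.

**B2.** $\rho=\bar\rho$ on $\Gamma_{\rm I}$.

**B3.** $\gamma$ satisfies the same conditions as $\theta$.

**B4.** No vehicles cross a signal while it is red.

Across the four lateral faces we reflect $\rho$, $P$ and the tangential part of $V$ evenly, and the normal part of $V$ oddly. This gives fields on a slab $(0,a)\times\mathbb T^2$, whose boundary is smooth. The slip conditions in B1 mean that the reflected momentum equation holds on this slab.

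Remark: Unlike [1], we allow slip along the roof, impose the signals as flux constraints, and prescribe the density only at the inlet, with no separate condition on the pressure. Dropping the outlet density is necessary. If $\rho=\bar\rho$ also held there, the total mass would equal $\int_\Omega\rho_0+\int_{\Sigma_t}S$, and a source of positive mean would make the density unbounded.

## 5. Initial conditions.

**C1.** At $t=0$ we prescribe $r_0,\gamma_0\in L^\infty$, and $\theta_0,Z_0\in W^{2,6}$ satisfying B0 and B1 respectively. Their size is
$$\varepsilon_0=\|r_0\|_\infty+\|\gamma_0\|_\infty+\|\theta_0\|_{W^{2,6}}+\|Z_0\|_{W^{2,6}} .$$
Undisturbed air has $\varepsilon_0=0$.

**C2.** The initial vehicle densities are arbitrary measurable functions on $\mathbb R$, which includes the approach roads, with values in $[0,k_{j,\rm jam}]$.

## 6. Sources.

**D1.** The sources of the constituents, of mass and of heat are
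$$S_i=\sum_je_{ij}(k_j)\,\omega_j(y,z),\qquad S=\sum_iS_i,\qquad \sigma=\sum_j\sigma_j(k_j)\,\omega_j(y,z).$$
The laws $e_{ij},\sigma_j$ are continuous and of either sign, with $e_{ij}=0$ for $i>N_E$. This includes the interpolated emission tables and the oxygen sink of [1].

**D2.** Each lane profile $\omega_j\ge0$ is bounded and has integral one. It replaces the indicator of a line used in [1], which vanishes almost everywhere.

Let $\varepsilon_1$ bound $\sum_i|S_i|+|\sigma|$ for all vehicle densities, and put $\varepsilon=\varepsilon_0+\varepsilon_1$.

## 7. Equations of dynamics.

**E1. Momentum.**
$$\rho(v_t+v\cdot\nabla v)+Sv=-\nabla p+Lv+\rho\mathbf g .$$

**E2. Mass.**
$$\rho_t+\operatorname{div}(\rho v)=S .$$

**E3. Constituents.** With $\mathbf f=(S_i-\bar c_iS)_{i<N}$,
$$(\rho\gamma)_t+\operatorname{div}(\rho\gamma\otimes v)=\operatorname{div}\big(\rho A(\nabla\gamma+k_T\otimes\nabla\ln T)\big)+\mathbf f .$$

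**E4. Energy.**
$$c_v\rho(T_t+v\cdot\nabla T)-\kappa\Delta T=-p\operatorname{div}v+\mathbb S(\nabla v):\nabla v+(\tfrac12|v|^2-c_vT)S+\sigma .$$

**E5. State.** $p=R\rho T$.

**E6. Vehicles.**
$$\partial_tk_j\pm\partial_x\big(w_{j,f}\,k_j(1-k_j/k_{j,\rm jam})\big)=0 .$$

For E6 with B4 we use the constrained entropy solutions of [18, 19]. For a measurable flux bound $Q(t)$ at one point, they exist, are unique, stay in $[0,k_{\rm jam}]$, and satisfy
$$\|k(t)-k'(t)\|_{L^1(\mathbb R)}\le\|k(0)-k'(0)\|_{L^1(\mathbb R)}+2\int_0^t|Q-Q'| . \tag{7.1}$$
Two signals are handled by gluing over time steps shorter than $a/(2w_{j,f})$, using finite propagation speed.

A *solution* of E1–E5 satisfies the equations weakly, with the above boundary and initial conditions, and has
$$r\in L^\infty(\Sigma),\quad Z,\theta\in W^{2,1}_6(\Sigma),\quad V_t\in L^6(\Sigma),\quad \inf T>0,\quad \gamma\in L^\infty_tL^2\cap L^2_tH^1 .$$

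**Theorem 1.** *There are $\varepsilon_*,\lambda,K>0$, depending only on the data of Section 2, with the following properties.*

*(a) If $\varepsilon\le\varepsilon_*$, then E1–E6 have exactly one solution for every control and every $T_S$. It satisfies*
$$\mathcal N(t)\le K(\varepsilon_0e^{-\lambda t}+\varepsilon_1),\qquad\|\gamma(t)\|_\infty\le K\varepsilon, \tag{7.2}$$
*and all $N$ concentrations stay positive.*

*(b) If $\varepsilon_0\le\varepsilon_*$ and $\varepsilon_1$ is arbitrary, there is exactly one solution for $T_S\le T_*(\varepsilon_1)$, where $T_*>0$ does not depend on the control.*

*For E1–E5, both statements hold with arbitrary measurable sources bounded by $\varepsilon_1$.*

## 8. Optimization problems.

Let $\ell\in\mathbb R^{N-1}$ have entries $\rho_{\rm STP}$, the standard air density, for $i<N_E$, and zero otherwise.

**F1–F3. Travel time, emission and concentration.**
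$$J_{\rm TTT}=\sum_j\int_0^{T_S}\!\!\int_0^ak_j,\qquad J_{\rm E}=\sum_j\sum_{i<N_E}\int_0^{T_S}\!\!\int_0^ae_{ij}(k_j),\qquad J_{\rm C}=\int_\Sigma\ell\cdot\mathbf c .$$

**F4–F6. The same costs in a subnetwork.** As in [1], a fixed linear combination of $C_1-g_1$ and $C_2-g_2$ is added to each of F1–F3.

**O1–O6.** Minimize F1–F6, respectively, over $U^{\rm adm}$ subject to E1–E6.

**Theorem 2.** *In either case of Theorem 1, the functionals F1–F6 are continuous on $U^{\rm adm}$, and each of O1–O6 has an optimal control.*

Only O3 and O6 involve the gas. To reduce them, let $\Phi$ solve the linear problem
$$-\bar\rho(\Phi_t+U\Phi_x)-A^{\mathsf T}\operatorname{div}(\bar\rho\nabla\Phi)=\ell,\qquad\Phi(T_S)=0, \tag{8.1}$$
with conditions B3. It does not depend on the control. Define
$$W_{ij}(x,t)=\iint(\Phi_i-\bar{\mathbf c}\cdot\Phi)\,\omega_j\,dy\,dz,\qquad J_W(\mathbf u)=\sum_{i,j}\int_0^{T_S}\!\!\int_0^aW_{ij}\,e_{ij}(k_j),$$
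and the constant $J_0=abc\,T_S\,\ell\cdot\bar{\mathbf c}+\int_\Omega\rho_0\gamma_0\cdot\Phi(0)$.

**Theorem 3.** *If $\varepsilon\le\varepsilon_*$, then for every control and every horizon*
$$|J_{\rm C}(\mathbf u)-J_0-J_W(\mathbf u)|\le K\varepsilon\,(\varepsilon+|k_T|)\,(1+T_S). \tag{8.2}$$
*Every minimizer of $J_W$ is therefore optimal for O3 up to twice this bound. The same holds for O6 after the subnetwork term is added to $J_W$.*

For example, let $k_T=0$ and $\varepsilon_0=0$, and multiply all source laws by $s>0$. Then $J_W$ is proportional to $s$, while the error is $O(s^2)$. On a finite grid of signal plans, a unique minimizer of $J_W$ is thus the exact solution of O3 for all small $s$.

## 9. Linear estimates.

Let $\|\cdot\|_*$ be the norm of the dual of $W^{1,6/5}(\Omega)$, and put $G(P)=\nu\operatorname{div}\mathcal WP-P$.

**Lemma 1.** *(a) For $2\le q<\infty$,*
$$\|\mathcal WP\|_{W^{1,q}}\le K_q\|P\|_q,\qquad\|\nabla\mathcal WP\|_q\le Kq\|P\|_\infty,\qquad\|\mathcal WP\|_6\le K\|P\|_* .$$

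*(b) $G(P)$ is harmonic in the slab, and $|G(P)|\le Kd^{-1/2}\|P\|_6$.*

*(c) Let $\rho$ be measurable with $\|\rho-\bar\rho\|_{L^\infty(\Sigma)}$ small. The problem $\rho Y_t-LY=f\in L^6$, with B1 and compatible $Y(0)\in W^{2,6}$, has a unique solution in $W^{2,1}_6$. On intervals of length at most $2$,*
$$\|Y\|_{W^{2,1}_6}+\sup_t\|Y\|_{W^{5/3,6}}\le K(\|f\|_{L^6}+\|Y(0)\|_{W^{2,6}}).$$
*For $\rho=\bar\rho$, $Y(0)=0$ and $f\in L^2$, the corresponding bound is $\|Y\|_{W^{2,1}_2}+\sup_t\|Y\|_{H^1}\le K\|f\|_{L^2}$. The same statements hold for $c_v\rho\,\partial_t-\kappa\Delta$ with B0.*

*Proof.* (a) In a smooth bounded domain, the Dirichlet problem for $L$ has $W^{2,q}$ and $W^{1,q}$ estimates for $1<q<\infty$. Moreover, $LY=\operatorname{div}B$ implies $\|\nabla Y\|_{BMO}\le K\|B\|_\infty$. See [15, Section 2]. These estimates pass to the slab by a partition of unity. With the John–Nirenberg inequality they give the first two bounds. For the third, solve $L\zeta=f\in L^{6/5}$ and use $\int\mathcal WP\cdot f=-\int P\operatorname{div}\zeta$.

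(b) The divergence of $L\mathcal WP=\nabla P$ gives $\Delta G=0$. Since $\|G\|_6\le K\|P\|_6$, the mean value property on a ball of radius $d$ gives the bound.

(c) For $\rho=\bar\rho$ these are the maximal regularity and trace estimates for parabolic systems with continuous coefficients [20]. They are applied on the slab or, in the scalar case, on a torus after odd and even reflections. The term $(\rho-\bar\rho)Y_t$ is absorbed by a Neumann series. Longer intervals are covered in steps. ∎

**Lemma 2.** *Let $V$ be continuous, vanish on the ends and be tangent to the other faces. Suppose that*
$$|V|\le U/2,\qquad\|\nabla V(t)\|_q\le Mq\quad(q\ge2),\qquad|\operatorname{div}V|\le Md^{-1/2}.$$
*Let $h(r,X,t)$ be measurable and $M$-Lipschitz in $r$, with $|h|\le Md^{-1/2}$.*

*(a) Each trajectory of $v=Ue_x+V$ spends time at most $2a/U$ in $\Omega$. Over a time interval of length $\tau$, it satisfies $\int d^{-1/2}dt\le K\min(1,\sqrt\tau)$.*

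*(b) The problem $r_t+v\cdot\nabla r=h(r)$, with $r=0$ on $\Gamma_{\rm I}$ and $r(0)=r_0\in L^\infty$, has exactly one bounded weak solution. It is obtained by integration along trajectories and obeys the chain rule.*

*(c) Suppose $V_n\to V$ uniformly and $h_n(s,\cdot)\to h(s,\cdot)$ in $L^1(\Sigma)$ for each $s$, all with the same $M$. Then $r_n\to r$ in $L^1(\Sigma)$.*

*(d) If $f$ is bounded and $f_t+\operatorname{div}(fv)=f_1$ in the slab, then $\|f_t\|_*\le K(\|f\|_\infty+\|f_1\|_6)$ for almost every $t$.*

*Proof.* Reflect the data, and extend $V,h,r_0$ by zero beyond the ends. Morrey's inequality with $q\approx|\ln|X-X'||$ shows that $V$ is log-Lipschitz. Its flow is therefore unique and stable under uniform convergence, by Osgood's lemma. Part (a) follows from $U/2\le\dot x\le3U/2$.

Mollify $V$ in space. The divergence of the mollified field is bounded by a function of $x$ whose integral is at most $KM$. Since $\dot x\ge U/2$, the Jacobians of the mollified flows are bounded above and below, uniformly. Hence the limit flow changes volumes by at most a fixed factor. We may thus define $r$ by solving $\dot r=h(r)$ along almost every trajectory.

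In (c), bounded volume distortion and approximation by continuous functions show that $r_0$ and $h_n(s,\cdot)$, composed with the flows, converge in $L^1$. By Lipschitz dependence on $s$, this remains true with a supremum over bounded $s$ inside the integral. Gronwall's inequality along trajectories then gives $r_n\to r$.

The same argument for mollified data shows that $r$ is a weak solution. Bounded weak solutions obey the chain rule, because $V$ is a Sobolev field [21]. For two such solutions, $w=|r-r'|$ therefore satisfies
$$w_t+\operatorname{div}(wv)\le M(1+d^{-1/2})w .$$
Multiply by $\exp(-\frac{2M}U\int_0^xd^{-1/2})$, integrate, and discard the nonnegative outflow. Gronwall's inequality gives $w=0$.

For (d), test with $\varphi$ times a cutoff near the ends. The derivative of the cutoff contributes at most $K\|f\|_\infty\sup_x\|\varphi(x,\cdot)\|_{L^1}\le K\|f\|_\infty\|\varphi\|_{W^{1,1}}$. The other terms are bounded by Hölder's inequality. ∎

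## 10. A priori bound.

Since $\operatorname{div}V=\operatorname{div}Z+(P+G(P))/\nu$, equations E2, E4 and E1 become
$$r_t+v\cdot\nabla r=-\frac{\mathcal P(r,\theta)+G(P)}\nu-\operatorname{div}Z+\frac{V_z}H+\frac S\rho, \tag{10.1}$$
$$c_v\rho\,\theta_t-\kappa\Delta\theta=f_\theta(\rho,V,\theta), \tag{10.2}$$
$$\rho Z_t-LZ=-\rho\,\mathcal WP_t+f_V(\rho,V), \tag{10.3}$$
where
$$f_\theta=-c_v\rho v\cdot\nabla\theta-R\rho T\operatorname{div}V+\mathbb S(\nabla V):\nabla V+(\tfrac12|v|^2-c_vT)S+\sigma,$$
$$f_V=-\rho v\cdot\nabla V+(\rho-\bar\rho)\mathbf g-Sv .$$

From now on $\delta>0$ is a small constant depending only on the data of Section 2. If $\mathcal N\le\delta$, Lemma 1 gives
$$\|V\|_\infty+\|\nabla V\|_{12}\le K\mathcal N,\qquad\|\nabla V\|_q\le Kq\,\mathcal N,\qquad|\operatorname{div}V|\le K\mathcal Nd^{-1/2}. \tag{10.4}$$
We may then assume $|V|\le U/4$ and $T\ge\bar T/2$, so Lemma 2 applies.

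**Lemma 3.** *There are $\lambda,K>0$ such that every solution with $\mathcal N\le\delta$ on $[0,t_*]$ satisfies there*
$$\mathcal N(t)\le K\varepsilon(t),\qquad\varepsilon(t):=\varepsilon_0e^{-\lambda t}+\varepsilon_1 .$$

*Proof. Step 1: energy.* For small $\mu>0$ let
$$\mathcal E=\frac12\int_\Omega\Big((1+\mu(a-x))\,\bar p\,r^2+\rho|V|^2+\frac{c_v}{\bar T}\rho\theta^2\Big).$$
Write (10.1) as $r_t+v\cdot\nabla r=-\operatorname{div}V+V_z/H+S/\rho$ and multiply it by $(1+\mu(a-x))\bar pr$. Multiply E1 by $V$ and E4 by $\theta/\bar T$. Up to quadratic terms,
$$P=\bar pr+R\bar\rho\theta,\qquad(\rho-\bar\rho)g=\bar pr/H .$$
Hence each of the integrals $\int\bar pr(\operatorname{div}V-V_z/H)$ and $\int R\bar\rho\,\theta\operatorname{div}V$ appears twice, with opposite signs. The only boundary term is the outflow of $r^2$, which has a favourable sign. Using Poincaré's inequality, we obtain
$$\begin{aligned}\mathcal E'+\frac{\mu U}2\int\bar pr^2+\eta\|\nabla V\|_2^2+\frac\kappa{\bar T}\|\nabla\theta\|_2^2\le{}&K\mu\|r\|_2\|\nabla V\|_2+K\varepsilon_1\mathcal E^{1/2}\\&+K\delta\big(\|r\|_2^2+\|\nabla V\|_2^2+\|\nabla\theta\|_2^2\big).\end{aligned}$$
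Choose first $\mu$ and then $\delta$ small. This gives $\mathcal E'+2\lambda\mathcal E\le K\varepsilon_1^2$ for some $\lambda>0$, and so
$$\|(r,V,Z,\theta)(t)\|_2\le K\varepsilon(t). \tag{10.5}$$

*Step 2: temperature and velocity.* By (10.4), $\|f_\theta\|_6+\|f_V\|_6\le K(\mathcal N+\varepsilon_1)$. The chain rule for $\mathcal P(r,\theta)$, together with Lemmas 2(d) and 1(a), gives
$$\|\mathcal WP_t\|_6\le K\|P_t\|_*\le K(\mathcal N+\varepsilon_1+\|\theta_t\|_6).$$
Apply Lemma 1(c), with cutoffs in time, first to (10.2) and then to (10.3). The result is
$$\|(Z,\theta)(t)\|_{W^{5/3,6}}\le K\sup_{[t-3,t]}\mathcal N+K\varepsilon(t). \tag{10.6}$$
Here and below, time intervals are intersected with $[0,t_*]$. The initial data enter only for $t\le3$, when $\varepsilon_0\le K\varepsilon(t)$.

*Step 3: density.* The first term of (3.1) has the sign of $r$, so in (10.1) it can only decrease $|r|$. By Lemma 1(a,b), along trajectories
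$$\frac d{dt}|r|\le Kd^{-1/2}\big(\|r\|_6+\|Z\|_{C^1}+\|\theta\|_\infty+\varepsilon_1\big).$$
A trajectory starts either at the inlet, where $r=0$, or at time zero. The latter is possible only if $t\le2a/U$. Lemma 2(a) yields
$$\|r(t)\|_\infty\le K\sup_{[t-2a/U,\,t]}\big(\|r\|_6+\|Z\|_{C^1}+\|\theta\|_\infty\big)+K\varepsilon(t). \tag{10.7}$$

*Step 4: interpolation.* The space $W^{5/3,6}$ embeds compactly in $C^1$. Thus, for every $\alpha>0$,
$$\|f\|_{C^1}\le\alpha\|f\|_{W^{5/3,6}}+K_\alpha\|f\|_2,\qquad\|r\|_6\le\alpha\|r\|_\infty+K_\alpha\|r\|_2 .$$
With $\tau=3+2a/U$, estimates (10.5)–(10.7) give
$$\mathcal N(t)\le K\alpha\sup_{[t-\tau,t]}\mathcal N+K_\alpha\varepsilon(t).$$
If $\varepsilon=0$, (10.5) already proves the lemma. Otherwise divide by $\varepsilon(t)$, take the supremum over $t$, and choose $\alpha$ with $K\alpha e^{\lambda\tau}\le\frac12$. ∎

## 11. Existence.

We solve a truncated system and then remove the truncation. Let $\chi$ be smooth and Lipschitz, with $\chi(s)=s$ for $|s|\le\delta$ and $|\chi|\le2\delta$. At each time put $f^\flat=f\min(1,\delta/\|f\|_{C^1})$. Choose $K_0$ so that $|\mathcal P(r,\theta)|\le K_0\delta$ when $|r|,|\theta|\le2\delta$.

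Fix $T_S$. Let $\mathcal K$ be the set of triples $(Z,\theta,P)$ such that $Z,\theta$ satisfy their boundary and initial conditions and
$$|P|\le K_0\delta,\qquad\|(Z,\theta)\|_{W^{2,1}_6(\Sigma)}+\Big(\int_0^{T_S}\|P_t\|_*^6\Big)^{1/6}\le M_1 .$$
For large $M_1$ this set is nonempty and convex. By the Arzelà–Ascoli theorem it is compact in the norm $\sup_t(\|(Z,\theta)\|_{C^1}+\|P\|_*)$.

Given a triple in $\mathcal K$, put $V=Z^\flat+\mathcal WP$ and construct a new triple as follows.

1. Solve (10.1) for $r$ by Lemma 2. On its right side, replace $\mathcal P(r,\theta)$ by $\mathcal P(\chi(r),\theta^\flat)$ and $Z$ by $Z^\flat$, and take $\rho=\bar\rho e^{\chi(r)}$.
2. Put $\hat V=Z^\flat+\mathcal W\mathcal P(\chi(r),\theta^\flat)$. Solve $c_v\rho\,\theta'_t-\kappa\Delta\theta'=f_\theta(\rho,\hat V,\theta^\flat)$.
3. Put $P'=\mathcal P(\chi(r),\chi(\theta'))$.
4. Solve $\rho Z'_t-LZ'=-\rho\,\mathcal WP'_t+f_V(\rho,\hat V)$.

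Because of the truncations, the right sides in steps 1 and 2 are bounded in $L^6(\Sigma)$ independently of $M_1$. Lemmas 1(c) and 2(d) then bound $\theta'$, $P'_t$ and $Z'$ in turn, also independently of $M_1$. So the map $(Z,\theta,P)\mapsto(Z',\theta',P')$ sends $\mathcal K$ into itself when $M_1=M_1(T_S,\varepsilon)$ is large.

The map is jointly continuous in the triple and the sources, where the sources are bounded by $\varepsilon_1$ and carry the $L^1$ topology. To see this, take a convergent sequence. The fields $V_n$ converge uniformly, by Lemma 1(a) and interpolation. The functions $G(P_n)$ are harmonic and converge weakly at each time. They therefore converge pointwise, and in $L^1(\Sigma)$ by Lemma 1(b).

Lemma 2(c) now gives $r_n\to r$ in $L^1$. Hence $\rho_n$ and $\nabla\hat V_n$ converge strongly in every $L^q(\Sigma)$ with $q<\infty$. This allows passage to weak limits in steps 2 and 4. Uniqueness for these linear problems and compactness of $\mathcal K$ prove continuity.

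Schauder's theorem gives a fixed point. As long as $\mathcal N\le\delta$, the truncations are inactive and $\hat V=V$, so the fixed point solves (10.1)–(10.3). The functions $Z,\theta$ are continuous in time with values in $C^1$, with a modulus common to all of $\mathcal K$. Also, by Lemma 2(a),
$$\|r(t+\tau)\|_\infty\le\|r(t)\|_\infty+KM\sqrt\tau , \tag{11.1}$$
with $M$ depending only on $\varepsilon_1$ and the data of Section 2.

Choose $\varepsilon_*$ so that $\varepsilon_0\le\varepsilon_*$ implies $\mathcal N(0)\le\delta/2$, and so that $K\varepsilon_*\le\delta/2$ in Lemma 3. In case (a), Lemma 3 improves $\mathcal N\le\delta$ to $\mathcal N\le\delta/2$. Continuity and (11.1) then extend this bound to all of $[0,T_S]$. In case (b), apply the construction with horizon $1$. The same continuity bounds give $\mathcal N\le3\delta/4$ up to a time $T_*(\varepsilon_1)>0$.

## 12. Uniqueness.

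First consider two solutions with the same data and with $\mathcal N\le\delta$. Give them indices $1,2$ and write $[f]=f_1-f_2$.

Put $\Theta=c_v\theta+\frac12|V|^2$ and $Y=(V,\Theta)$. Since $V_t\in L^6$, we may multiply E1 by $V$. Combining the result with E2 and E4 gives
$$\begin{aligned}(\rho V)_t+\operatorname{div}(\rho V\otimes v+pI)&=\operatorname{div}\mathbb S(\nabla V)+\rho\mathbf g-SUe_x,\\(\rho\Theta)_t+\operatorname{div}(\rho\Theta v+pV)&=\kappa\Delta\theta+\operatorname{div}(\mathbb S(\nabla V)V)+\rho\mathbf g\cdot V+\sigma+(\tfrac12U^2-c_v\bar T)S.\end{aligned}\tag{12.1}$$
The terms containing $S$ and $\sigma$ cancel in the difference. By E5, the fluxes on the left have the form $\rho\mathcal F(Y)$, and the gravity terms have the form $\rho\mathcal G(Y)$, with polynomial $\mathcal F,\mathcal G$.

We work on $\Sigma_t$, with $t$ so small that $\sqrt t+\sum_{i=1,2}\|\partial_tY_i\|_{L^6(\Sigma_t)}\le\delta$.

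*Step 1: the density.* Solve $-\Delta\psi=[\rho]$, with $\psi=0$ on $\Gamma_{\rm II}$ and $\partial_n\psi=0$ on the other faces. By reflection, $\psi$ is bounded in $W^{2,6}$, so $\nabla\psi$ is bounded. Define the functions of time
$$m=\|\nabla\psi\|_2,\qquad m_\Gamma=\|\psi_x\|_{L^2(\Gamma_{\rm II})},\qquad m_Y=\big\||\nabla Y_1|\,|\nabla\psi|\big\|_2 .$$
For every $f\in H^1$,
$$\Big|\int[\rho]f\Big|=\Big|\int\nabla\psi\cdot\nabla f-\int_{\Gamma_{\rm II}}\psi_xf\Big|\le K(m+m_\Gamma)\|f\|_{H^1}. \tag{12.2}$$
If $f=0$ on $\Gamma_{\rm II}$, then E2 and B2 give
$$\int\nabla\psi_t\cdot\nabla f=\int([\rho]v_1+\rho_2[V])\cdot\nabla f . \tag{12.3}$$
In particular $\psi_t\in L^\infty_tH^1$. Take $f=\psi$ and use the identity
$$\begin{aligned}-\int\Delta\psi\;v_1\cdot\nabla\psi={}&\int\Big(\nabla V_1:\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\operatorname{div}V_1\Big)\\&+\int_{\partial\Omega}\Big(\tfrac12|\nabla\psi|^2v_1\cdot n-\partial_n\psi\;v_1\cdot\nabla\psi\Big).\end{aligned}$$
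The boundary integral vanishes on the lateral faces, is nonpositive on $\Gamma_{\rm I}$, and equals $-\frac U2m_\Gamma^2$ on $\Gamma_{\rm II}$. Thus
$$(m^2)'+Um_\Gamma^2\le Km\,(m_Y+\|[V]\|_2). \tag{12.4}$$

*Step 2: a test function.* Put $\mathcal D=\|[Y]\|_{L^2(\Sigma_t)}$. Solve the backward problems
$$-\bar\rho\zeta^0_t-L\zeta^0=[V],\qquad-\bar\rho\varphi_t-\frac\kappa{c_v}\Delta\varphi=[\Theta], \tag{12.5}$$
with conditions B1 and B0 and zero values at time $t$.

Since $\partial_n\varphi$ need not vanish on the roof, $\zeta^0$ requires a correction. Let $s(z)=s_0\cos(\pi z/2c)$, with $s_0>0$ so small that $|s'|\le\frac12$. Extend $V_2$ as in Lemma 2 and put
$$V^\sharp(X)=\int V_2(X-s(z)X')\,\varpi(X')\,dX',$$
where $\varpi$ is a radial mollifier supported in the unit ball. The maps $X\mapsto X-s(z)X'$ are uniformly bi-Lipschitz. Placing one derivative on $V_2$ and any second derivative on the kernel, we get
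$$\|V^\sharp\|_{W^{1,6}}+\|s\nabla^2V^\sharp\|_6+\|(V_2-V^\sharp)/s\|_6\le K\delta,\qquad\|V^\sharp_t\|_{L^6(\Sigma_t)}\le K\delta .$$
The field $V^\sharp$ has the same symmetry as $V_2$ across the solid faces.

Set $\zeta=\zeta^0-\varphi V^\sharp$ and $\Psi=(\zeta,\varphi)$. Lemma 1(c) and Hardy's inequality $\|\varphi/s\|_3\le K\|\nabla\varphi\|_3$ give
$$\|\Psi\|_{W^{2,1}_2}+\sup\|\Psi\|_{H^1}+\|\nabla\Psi\|_{L^3(\Sigma_t)}\le K\mathcal D,\qquad\|(\varphi V^\sharp)_t\|_{L^2(\Sigma_t)}\le K\delta\mathcal D. \tag{12.6}$$
Furthermore $\nabla\zeta+V_2\otimes\nabla\varphi=\nabla\zeta^0+B$, where
$$B=(V_2-V^\sharp)\otimes\nabla\varphi-\varphi\nabla V^\sharp,\qquad\|B\|_{H^1}+\|B/s\|_2\le K\delta\|\varphi\|_{H^2}.$$
In particular, $B$ has zero trace on the roof. On the solid faces, the tangential part of $\mathbb S(B)n$ vanishes by symmetry.

*Step 3: velocity and energy.* Test the difference of (12.1) with $\Psi$:
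$$\begin{aligned}\int_{\Sigma_t}\Big(&-\rho_2[Y]\cdot\Psi_t+\nabla[V]:\mathbb S(\nabla\zeta^0+B)+\kappa\nabla[\theta]\cdot\nabla\varphi+\mathbb S(\nabla V_1)[V]\cdot\nabla\varphi\Big)\\&=\int_{\Sigma_t}\big([\rho\mathcal F]:\nabla\Psi+[\rho\mathcal G]\cdot\Psi\big)+\int_{\Sigma_t}[\rho]Y_1\cdot\Psi_t .\end{aligned}\tag{12.7}$$
On the left, move the derivatives off $[V]$ and $[\theta]$. By Step 2 there are no boundary terms. Use (12.5), (12.6), the bound $|\rho_2-\bar\rho|\le K\delta$, and the identity $c_v[\theta]=[\Theta]-\frac12(V_1+V_2)\cdot[V]$. The last term on the left is bounded at each time by $K\|\nabla V_1\|_3\|[V]\|_2\|\nabla\varphi\|_6$. Altogether, the left side is at least $(1-K\delta)\mathcal D^2$.

On the right, write $[\rho\mathcal F]=[\rho]\mathcal F(Y_1)+\rho_2[\mathcal F]$, and likewise for $\mathcal G$. Multiplication by a $W^{1,6}$ function is bounded on $H^1$. By (12.2) and (12.6), the first integral is therefore at most
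$$K\|m+m_\Gamma\|_{L^2(0,t)}\mathcal D+K\sqrt t\,\mathcal D^2 .$$

For the last integral, recall that $Y_1=0$ on the ends, $\psi(0)=0$ and $\Psi(t)=0$. Put $\beta_l=Y_1\cdot\partial_l\Psi$. Integration by parts in space and then in time gives
$$\int_{\Sigma_t}[\rho]Y_1\cdot\Psi_t=\int_{\Sigma_t}\Big(\sum_l\partial_l\psi\,\big(\partial_lY_1\cdot\Psi_t-\partial_tY_1\cdot\partial_l\Psi\big)-\nabla\psi_t\cdot\beta\Big). \tag{12.8}$$
This holds first for $\Psi$ smooth in time, and then by approximation. By Hölder's inequality and (12.6), the sum over $l$ contributes at most $K\|m_Y+m\|_{L^2(0,t)}\mathcal D$.

To bound the remaining term, let $\nabla f$ be the $L^2$ projection of $\beta$ onto the gradients of $H^1$ functions that vanish on $\Gamma_{\rm II}$. The field $\beta$ vanishes on the ends and is tangent to the solid faces. Reflect $f$ oddly across $\Gamma_{\rm II}$, and evenly across $\Gamma_{\rm I}$ and the solid faces. The corresponding extension of $\beta$ stays in $H^1$, and $f$ solves
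$$\Delta f=\operatorname{div}\beta\ \text{ in }\mathbb T^2\times(-c,c),\qquad\partial_nf=\beta\cdot n\ \text{ at }z=\pm c .$$
Neumann regularity gives $\|f\|_{H^2}\le K\|\beta\|_{H^1}\le K\delta\|\Psi\|_{H^2}$. By (12.3) and (12.2),
$$\Big|\int\nabla\psi_t\cdot\beta\Big|=\Big|\int\nabla\psi_t\cdot\nabla f\Big|\le K\delta\,(m+m_\Gamma+\|[V]\|_2)\,\|\Psi\|_{H^2}.$$
Collecting these bounds and taking $\delta$ small, we find
$$\mathcal D\le K\|m+m_\Gamma+m_Y\|_{L^2(0,t)} . \tag{12.9}$$

*Step 4: conclusion.* Integrate (12.4) and insert (12.9). Young's inequality absorbs $m_\Gamma$ into the outlet term. With $\mathcal M(t)=\int_0^tm^2$, this leaves
$$\mathcal M'\le K\mathcal M+K\mathcal M^{1/2}\|m_Y\|_{L^2(0,t)} .$$
By (10.4) and the boundedness of $\nabla\psi$, we have $m_Y\le Kq\,m^{1-2/q}$ for every $q\ge4$. Hence $\mathcal M'\le Kq\,\mathcal M^{1-1/q}$, which gives $\mathcal M(t)\le(Kt)^q$. Letting $q\to\infty$ shows that $[\rho]=0$ for small $t$. Then $[Y]=0$ by (12.9). Repeating the argument covers the whole interval.

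Finally, compare an arbitrary solution with the one from Section 11. Suppose they agree up to a time $t_1\ge0$, so that $\mathcal N(t_1)\le3\delta/4$. The velocity of the arbitrary solution lies in $W^{1,6}(\Sigma)$ and is therefore continuous. Lemma 2 applies to it shortly after $t_1$, with some finite $M$. By (11.1), it has $\mathcal N\le\delta$ for a short time, during which the two solutions agree by Steps 1–4. Uniqueness thus holds in the whole solution class.

## 13. Concentrations.

Diagonalizing $A$ splits E3 into scalar equations
$$(\rho\gamma)_t+\operatorname{div}(\rho\gamma v)-\operatorname{div}(D\rho\nabla\gamma)=f+\operatorname{div}\mathbf h ,$$
with $D>0$ and bounded $f,\mathbf h$. By E2, the form $\int\rho(t)\varphi\varphi'$ is Lipschitz in $t$ on $H^1$ functions that vanish on the ends and the roof. Galerkin's method therefore gives a solution. Mollification in time and Friedrichs' commutator lemma justify testing with $\gamma$ and its truncations. Testing with $\gamma$ gives
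$$\frac12\frac d{dt}\int\rho\gamma^2+D\int\rho|\nabla\gamma|^2=\int\big(f\gamma-\mathbf h\cdot\nabla\gamma-\tfrac12S\gamma^2\big). \tag{13.1}$$
This proves uniqueness, and a bound in $L^\infty_tL^2\cap L^2_tH^1$ that is uniform in the control.

In case (a) we have $|f|+|\mathbf h|+|S|\le K\varepsilon$. After decreasing $\varepsilon_*$, (13.1) and Poincaré's inequality give
$$\int_\Sigma\big(\gamma^2+|\nabla\gamma|^2\big)\le K\varepsilon^2(1+T_S). \tag{13.2}$$

For the pointwise bound, take a level $l$ with $\|\gamma_0\|_\infty\le l\le1$. Put
$$E_l=\int\rho(\gamma-l)_+^2,\qquad a_l=\sup_t|\{\gamma(t)>l\}| .$$
Testing with $(\gamma-l)_+$ and using Sobolev's inequality, we get
$$E_l'+K^{-1}\|\nabla(\gamma-l)_+\|_2^2\le K\varepsilon^2a_l,\qquad E_l\le Ka_l^{2/3}\|\nabla(\gamma-l)_+\|_2^2 .$$
Since $E_l(0)=0$, it follows that $E_l\le K\varepsilon^2a_l^{5/3}$ at all times. Hence
$$(l'-l)^2a_{l'}\le K\varepsilon^2a_l^{5/3}\qquad(l'>l).$$
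Stampacchia's iteration [22] gives $a_l=0$ at a level $l\le K\varepsilon$. The same argument applies to $-\gamma$. Since every $\bar c_i$ is positive, all concentrations stay positive when $\varepsilon_*$ is small. This completes the proof of Theorem 1. ∎

## 14. Optimal controls.

*Proof of Theorem 2.* Let $\mathbf u_n\to\mathbf u$. The cycle times are bounded below, so the indicators of the green phases converge in $L^1(0,T_S)$. By (7.1) and gluing, the vehicle densities converge in $L^1$, and so do the sources. This proves continuity of F1, F2, F4 and F5.

The triples $(Z_n,\theta_n,P_n)$ lie in one compact set $\mathcal K$. By the joint continuity shown in Section 11, every cluster point is a fixed point for the limit sources. By Sections 11 and 12, it is the unique solution for $\mathbf u$. Thus $v_n$, $T_n$ and $\nabla T_n$ converge uniformly, and $\rho_n$ converges boundedly in $L^1$.

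By (13.1), the sequence $\gamma_n$ is bounded in $L^2_tH^1$. Its coefficients converge strongly, so every weak limit solves E3 for $\mathbf u$. Uniqueness gives $\gamma_n\rightharpoonup\gamma$, and hence $J_{\rm C}(\mathbf u_n)\to J_{\rm C}(\mathbf u)$. All six functionals are therefore continuous on the compact set $U^{\rm adm}$ and attain their minima. ∎

*Proof of Theorem 3.* Diagonalize (8.1). By Poincaré's inequality, each operator $U\partial_x+D\bar\rho^{-1}\operatorname{div}(\bar\rho\nabla\,\cdot)$ with B3 generates an exponentially decaying semigroup on $L^2(\bar\rho\,dX)$. Duhamel's formula bounds $\Phi$ and $\Phi_t$ in $L^2$. Testing the equation with $\Phi$ then gives
$$\|\Phi_t(t)\|_2+\|\Phi(t)\|_{H^1}\le K , \tag{14.1}$$
uniformly in $t$ and $T_S$.

Test E3 with $\Phi$, test (8.1) with $\gamma$, and subtract. Since $\int_\Sigma\mathbf f\cdot\Phi=J_W$, we obtain the exact identity
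$$\begin{aligned}J_{\rm C}-J_0-J_W=\int_\Sigma\Big(&(\rho-\bar\rho)\,\gamma\cdot(\Phi_t+U\Phi_x)+\rho\,\gamma\cdot(V\cdot\nabla)\Phi\\&-(\rho-\bar\rho)A\nabla\gamma:\nabla\Phi-\rho\,(Ak_T\otimes\nabla\ln T):\nabla\Phi\Big).\end{aligned}$$
By (7.2), $|\rho-\bar\rho|+|V|+|\nabla\ln T|\le K\varepsilon$. With (13.2) and (14.1), the first three terms are at most $K\varepsilon^2(1+T_S)$ in absolute value, and the last is at most $K|k_T|\varepsilon T_S$. This proves (8.2).

Applying (8.2) at a minimizer of $J_W$ and at a minimizer of $J_{\rm C}$ gives the statement for O3. Adding the same subnetwork term to both functionals leaves their difference unchanged, which gives the statement for O6. ∎
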